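\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\title{Bicycle curves and polygons:\\ mode locking from a single chord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bicycle $(n,k)$-gon has $n$ equal sides and equal $k$-diagonals. S.~Tabachnikov proved that the regular $n$-gon is infinitesimally flexible in this class exactly when a certain trigonometric equation has an integer solution, and he found a similar criterion for the circle in the class of bicycle curves.

We derive both criteria, each in a few lines, from the formula for the first variation of the length of one chord. The only other tool is the Fourier expansion.
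\end{abstract}

\section{Introduction and outline of proofs}

Can the two tracks left by a bicycle fail to reveal the direction in which it was ridden? This question led Tabachnikov \cite{Tab} to two classes of figures. A closed plane curve $\Gamma(x)$ of length $2\pi$, parameterized by arc length, is a {\it bicycle curve} with {\it rotation number} $\rho$ if the distance $|\Gamma(x+2\pi\rho)-\Gamma(x)|$ is independent of $x$. A closed polygon $V_1\dots V_n$ is a {\it bicycle $(n,k)$-gon}, where $2\le k\le n/2$, if $|V_{j+1}-V_j|$ and $|V_{j+k}-V_j|$ are both independent of $j$. Circles and regular polygons have these properties for all $\rho$ and $k$, and the first place to look for other examples is near them.

\begin{problem}
For which $\rho$ can the circle, and for which $(n,k)$ can the regular polygon, be deformed to first order within its class, other than by a rigid motion?
\end{problem}

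The answers are Theorems 7 and 11 of \cite{Tab}, in the numbering of the May 2004 preprint. The circle can be deformed if and only if
\begin{equation}
\label{tancurve}
r\tan(\pi\rho)=\tan(r\pi\rho)
\end{equation}
for an integer $r\ge2$. The regular polygon can be deformed if and only if
\begin{equation}
\label{tanpoly}
\tan(kr\phi)\tan\phi=\tan(k\phi)\tan(r\phi),\qquad \phi=\pi/n,
\end{equation}
for an integer $r$ with $2\le r\le n-2$. As in \cite{Tab}, the tangents may be infinite, so the equations are to be read with their denominators cleared. Our purpose is to give short proofs of these two theorems. The polygonal one is the main target.

The original proof for polygons takes the angular velocities of the sides as unknowns. These are tied together by the condition that the polygon closes, and every diagonal involves $k$ of them. One diagonalizes the resulting circulant matrix, evaluates four trigonometric sums to find its eigenvalues, excludes $r=1$ by a lemma from \cite{Abr}, and then converts the answer to the form (\ref{tanpoly}).

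We use instead the radial and tangential velocities of the vertices. There is then no closing condition, and a diagonal, just like a side, involves only its two end points, so there are no sums to evaluate. The harmonic $r=1$ is a parallel translation and needs no estimate.

Section \ref{chord} contains the variation of the length of a chord. In Section \ref{circle} we combine it with the preservation of arc length and obtain (\ref{tancurve}). In Section \ref{polygon}, which does not depend on Section \ref{circle}, we apply it once to the sides and once to the diagonals and obtain (\ref{tanpoly}).

We end with earlier work and the origin of the ingredients. Expanding radial and tangential displacements in harmonics is the classical way to treat the bending of an inextensible ring \cite{Ray}. Splitting the linearized constraints of a symmetric framework according to the characters of its symmetry group is standard in rigidity theory; see, e.g., \cite{KKM}. The closest precedent is Tabachnikov's own proof for the circle. After inverting $1+d^2/dx^2$ and integrating by parts, he reaches what amounts to our formula (\ref{variation}) with $a=f'$, $b=-f$. For curves we only remove these preliminaries. The real saving comes from using the same formula for polygons.

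An equation equivalent to (\ref{tancurve}) was found earlier by Wegner \cite{Weg}, from a $4\times4$ determinant, in his study of Ulam's floating body problem. Cyr \cite{Cyr} proved that (\ref{tancurve}) has no rational root in $(0,1)$ other than $1/2$. Connelly and Csik\'os \cite{CC} solved equation (\ref{tanpoly}), and Csik\'os \cite{Csi} went on to rigidity of higher orders.\footnote{The account of \cite{CC,Csi} follows their abstracts, both of which take the criterion from \cite{Tab}. The detailed comparison of proofs is with \cite{Tab,Weg}.} None of these results is used below.

\section{Formula for the variation of a chord}
\label{chord}

Identify the plane with $\C$. Let $X$ be either $\R/2\pi\Z$ or its subgroup of order $n\ge4$. The points $e^{ix}$, $x\in X$, form the unit circle or the vertex set of a regular $n$-gon. We displace them as follows:
$$
e^{ix}\mapsto e^{ix}+\eps U(x),\qquad U(x)=\bigl(a(x)+ib(x)\bigr)e^{ix}.
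$$
The real functions $a$ and $b$ are the radial and tangential velocities. In the case of the circle they are assumed smooth.

For a function $f$ on $X$, write $f(x)=\sum f_re^{irx}$, where $r$ runs over $\Z$ or $\Z/n\Z$, respectively. If $f$ is real then $f_{-r}=\overline{f_r}$.

The field $U$ is called {\it trivial} if it is an infinitesimal isometry: $U=c+ite^{ix}$ with $c\in\C$, $t\in\R$. This says that $a+ib=it+ce^{-ix}$ or, in terms of coefficients,
\begin{equation}
\label{trivial}
a_0=0,\qquad b_1=ia_1,\qquad a_r=b_r=0\quad\mbox{for }r\ne0,\pm1.
\end{equation}

Let $0<\omega<\pi$ and $2\omega\in X$. Denote by $D_\omega(x)$ the derivative, at $\eps=0$, of the distance between the displaced points with parameters $x$ and $x+2\omega$.

\begin{lemma}
\label{onechord}
The $r$-th Fourier coefficient of $D_\omega$ vanishes if and only if
\begin{equation}
\label{key}
a_r\cos(r\omega)\sin\omega+ib_r\sin(r\omega)\cos\omega=0.
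\end{equation}
\end{lemma}

\noindent{\bf Proof}.
The chord has unit direction $ie^{i(x+\omega)}$, and it makes the angle $\omega$ with the circle at both ends. The component of $U$ in this direction is $b\cos\omega-a\sin\omega$ at the initial point and $b\cos\omega+a\sin\omega$ at the terminal one. Subtracting, we get
\begin{equation}
\label{variation}
D_\omega(x)=\bigl(a(x+2\omega)+a(x)\bigr)\sin\omega+\bigl(b(x+2\omega)-b(x)\bigr)\cos\omega.
\end{equation}
The $r$-th coefficient of this function is
$$
(e^{2ir\omega}+1)\,a_r\sin\omega+(e^{2ir\omega}-1)\,b_r\cos\omega,
$$
which is $2e^{ir\omega}$ times the left hand side of (\ref{key}).
\proofend

\section{Deformations of a circle}
\label{circle}

Let $X=\R/2\pi\Z$, $0<\rho<1$ and $\omega=\pi\rho$. Following \cite{Tab}, we call $U$ an infinitesimal deformation of the circle as a bicycle curve with rotation number $\rho$ if $x$ remains an arc length parameter modulo $\eps^2$ and the function $D_\omega$ is constant.

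\begin{theorem}[Tabachnikov]
\label{thmcircle}
A non-trivial deformation of this kind exists if and only if
\begin{equation}
\label{curveeq}
r\cos(r\omega)\sin\omega-\sin(r\omega)\cos\omega=0,
\end{equation}
that is, (\ref{tancurve}) holds, for some integer $r\ge2$.
\end{theorem}

\noindent{\bf Proof}.
The tangential component of $U'$ is $a+b'$. So arc length is preserved exactly when $a+b'=0$, that is,
$$
a_0=0,\qquad b_r=ia_r/r\quad\mbox{for }r\ne0.
$$
By (\ref{trivial}), such a field is non-trivial exactly when $a_r\ne0$ for some $r\ge2$.

The function $D_\omega$ is constant exactly when (\ref{key}) holds for all $r\ne0$. After substituting $b_r=ia_r/r$, this says that for each $r\ne0$ either $a_r=0$ or (\ref{curveeq}) holds. This proves necessity.

Conversely, if $r\ge2$ satisfies (\ref{curveeq}) then so does $-r$, and the field $a=r\cos rx$, $b=-\sin rx$ meets all the conditions above.
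\proofend

\section{Deformations of regular polygons}
\label{polygon}

Let $2\le k\le n/2$ and $\phi=\pi/n$, and let $X$ consist of the multiples of $2\phi$. Again following \cite{Tab}, we call $U$ an infinitesimal deformation of the regular polygon as a bicycle $(n,k)$-gon if, modulo $\eps^2$, the sides keep their lengths and the $k$-diagonals stay equal to one another. In other words, $D_\phi=0$ and $D_{k\phi}$ is constant.\footnote{Allowing the common length of the sides to vary would only add a dilation to $U$.}

\begin{theorem}[Tabachnikov]
\label{thmpolygon}
A non-trivial deformation of this kind exists if and only if
\begin{equation}
\label{polyeq}
\cos(kr\phi)\sin(k\phi)\sin(r\phi)\cos\phi-\sin(kr\phi)\cos(k\phi)\cos(r\phi)\sin\phi=0,
\end{equation}
that is, (\ref{tanpoly}) holds, for some integer $r$ with $2\le r\le n-2$.
\end{theorem}

\noindent{\bf Proof}.
By Lemma \ref{onechord} with $\omega=\phi$, the sides keep their lengths exactly when
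\begin{equation}
\label{sides}
a_0=0,\qquad b_r=ia_r\tan\phi\,\cot(r\phi)\quad\mbox{for }1\le r\le n-1.
\end{equation}
In particular, $b_1=ia_1$. By (\ref{trivial}), such a field is non-trivial exactly when $a_r\ne0$ for some $r$ with $2\le r\le n-2$.

The diagonals stay equal exactly when (\ref{key}) holds with $\omega=k\phi$ for $1\le r\le n-1$. Substitute (\ref{sides}) and multiply by $\sin(r\phi)\cos\phi\ne0$. The condition becomes: for each such $r$, either $a_r=0$ or (\ref{polyeq}) holds. This proves necessity.

Conversely, let $r$ satisfy (\ref{polyeq}), with $2\le r\le n-2$. Then so does $n-r$, and the field
$$
a=\cos rx,\qquad b=-\tan\phi\,\cot(r\phi)\sin rx,
$$
which satisfies (\ref{sides}) and has no harmonics other than $r$ and $n-r$, meets all the conditions above.
\proofend

\begin{remark}
{\rm The proof finds all the deformations. Up to a trivial field, $a$ is an arbitrary real function made of the harmonics $r\in\{2,\dots,n-2\}$ that satisfy (\ref{polyeq}), and $b$ is given by (\ref{sides}). Thus the dimension of the space of deformations, modulo the trivial ones, is the number of such $r$, in agreement with the count in \cite{Tab}. For example, if $n$ is even and $k$ is odd then $r=n/2$ is a solution. Here $b=0$, and the vertices move alternately outward and inward.}
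\end{remark}

\begin{remark}
{\rm One also sees why (\ref{tancurve}) and (\ref{tanpoly}) look alike. When the denominators do not vanish, (\ref{key}) reads $ia_r/b_r=\tan(r\omega)/\tan\omega$. So each family of chords prescribes the ratio of the radial and tangential amplitudes of the $r$-th harmonic, and the harmonic survives when two families prescribe the same ratio. For the polygon these families are $\omega=\phi$ and $\omega=k\phi$. For the circle they are $\omega\to0$, where the ratio tends to $r$, and $\omega=\pi\rho$.}
\end{remark}

\begin{thebibliography}{9}

\bibitem{Abr} A. Abrams, J. Cantarella, J. Fu, M. Ghomi, R. Howard. Circles minimize most knot energies. {\it Topology} {\bf 42} (2003), 381--394.

\bibitem{CC} R. Connelly, B. Csik\'os. Classification of first-order flexible regular bicycle polygons. {\it Studia Sci. Math. Hungar.} {\bf 46} (2009), 37--46.

\bibitem{Csi} B. Csik\'os. On the rigidity of regular bicycle $(n,k)$-gons. {\it Contrib. Discrete Math.} {\bf 2} (2007), 93--106.

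\bibitem{Cyr} V. Cyr. A number theoretic question arising in the geometry of plane curves and in billiard dynamics. arXiv:1103.5072.

\bibitem{KKM} E. Kastis, D. Kitson, J. E. McCarthy. Symbol functions for symmetric frameworks. arXiv:2009.08812.

\bibitem{Ray} Lord Rayleigh. {\it The Theory of Sound}, vol. 1, 2nd ed. Macmillan, 1894.

\bibitem{Tab} S. Tabachnikov. Tire track geometry: variations on a theme. {\it Israel J. Math.} {\bf 151} (2006), 1--28; arXiv:math/0405445.

\bibitem{Weg} F. Wegner. Floating bodies of equilibrium I. arXiv:physics/0203061.

\end{thebibliography}

\end{document}
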